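\documentclass[a4paper]{amsart}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{exa}[lma]{Example}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\UU}{{\mathcal{U}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\ca}{$C^*$-algebra}

\title{A direct proof of selflessness for twisted group $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L54, 20F65.}

\begin{document}

\begin{abstract}
Raum, Thiel and Vilalta showed that if a group is selfless and has rapid decay, then all of its reduced twisted group \ca{s} are selfless.
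We prove this directly from the definitions, in less than a page, without group cohomology and without computing with the cocycle.
We also recover their pureness theorem for acylindrically hyperbolic groups, using a corner in place of the imprimitivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

In a $\mathrm{II}_1$-factor, the trace decides which projections are subequivalent to which.
Blackadar's strict comparison \cite{Bla88} asks for a similar principle for positive elements of a \ca{}.
Outside the nuclear setting, it is often verified through Robert's notion of selflessness \cite{Rob25}, which asks for a freely independent copy of the algebra inside its norm ultrapower.
A selfless tracial \ca{} is pure in the sense of \cite{APTV24}, and pure \ca{s} have strict comparison.

Amrutam, Gao, Kunnawalkam Elayavalli and Patchell \cite{AGKP25} introduced selfless \emph{groups}, and proved that $C^*_\red(G)$ is selfless whenever $G$ is selfless and has rapid decay.
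The subject of this note is the extension of their result to twisted algebras.

\begin{thmIntro}[{Raum--Thiel--Vilalta \cite[Theorem~A]{RTV25}}]
\label{thm:A}
If a group $G$ is selfless and has rapid decay, then $C^*_\red(G,\sigma)$ is selfless for every $\sigma\in Z^2(G,\TT)$.
\end{thmIntro}

Selflessness of $G$ provides retractions $\varphi_n\colon G*\ZZ\to G$ that are injective on large balls.
The proof in \cite{RTV25} has two parts.
The first extends $\sigma$ to $G*\ZZ$, shows with the Mayer--Vietoris sequence that this extension is cohomologous to each pull-back $\varphi_n^*\sigma$, and checks that correcting $\varphi_n$ by the resulting cochain gives a $*$-homomorphism of twisted group algebras.
The second part is left to \cite[Theorem~3.5, Proposition~3.7]{AGKP25}, whose proofs have to be repeated with a twist.
They go through an intermediate approximation property, which is established using finite nets in $\ell^1$-spheres.

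We show that the first part can be omitted altogether, and that the second reduces to one chain of inequalities.
Let $a$ be the generator of $\ZZ$.
We substitute the unitary $u_{\varphi_n(a)}$ into noncommutative polynomials with coefficients in $\CC[G,\sigma]$.
Substitution is a $*$-homomorphism whatever $\sigma$ is.
The cocycle does attach a phase to each monomial, but its value is never needed.
A short monomial is either a scalar, and so unaffected by substitution, or has trace zero both for $u_{\varphi_n(a)}$ and for a free Haar unitary.
No cocycle on $G*\ZZ$ appears, and no result of \cite{RTV25}, \cite{AGKP25} or \cite{Rob25} is used in the proof of Theorem~\ref{thm:A}.

The analytic idea that remains is not new.
Applying rapid decay to a high power of $p^*p$ is the method of Louder and Magee \cite{LM25}, brought to selflessness in \cite{AGKP25} and adapted to filtered \ca{s} in \cite{HKR25}.
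That rapid decay survives twisting is also well known; see \cite{Cha06}.
Both arguments are included in full.
Our contribution is the observation that, once the twist is handled by substitution, nothing else is required.

We also include the main application from \cite{RTV25}.

\begin{thmIntro}[{\cite[Theorem~B]{RTV25}}]
\label{thm:B}
If a countable group $G$ is acylindrically hyperbolic and has rapid decay, then $C^*_\red(G,\sigma)$ is pure, and so has strict comparison, for every $\sigma\in Z^2(G,\TT)$.
\end{thmIntro}

Here we quote the same geometric input as \cite{RTV25}, namely \cite[Theorem~3.3]{AGKP25}.
The finite radical is treated in \cite{RTV25}, following \cite{Rau24}, by B\'edos' crossed product decomposition and Green's imprimitivity theorem.
We replace these by Lemma~\ref{lma:corner}, an elementary form of the classical Clifford--Mackey argument.

Later work has gone further in other directions, by longer arguments.
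Ozawa \cite{Oza25} proved selflessness under a Powers-type condition on the group.
Flores, Klisse, \'O~Cobhthaigh and Pagliero \cite{FKOP26} extended this to twisted algebras and removed rapid decay from Theorem~\ref{thm:B}.
We do not know whether the hypotheses of Theorem~\ref{thm:A} imply Ozawa's condition.
For the trivial cocycle, Amrutam, Chen and Wasilewski \cite{ACW26} proved selflessness for all nontrivial, finitely generated groups with rapid decay and trivial amenable radical.
They too evaluate polynomials and finish with the Louder--Magee estimate, but first need Gaussian moment expansions and a spectral gap estimate for conjugation.

\section{The proofs}

Let $G$ be generated by a finite set $X$, let $a$ generate $\ZZ$, and write $B_X(r)$ for the ball of radius $r$ in the word metric.
The group $G$ is \emph{selfless} \cite[Definition~3.1]{AGKP25} if there are numbers $f(n)$ with $\liminf_n f(n)^{1/n}=1$ and homomorphisms $\varphi_n\colon G*\ZZ\to G$, for $n\geq1$, that fix $G$ pointwise and map $B_{X\cup\{a\}}(n)$ injectively into $B_X(f(n))$.
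This forces $G$ to be infinite and $f(n)\geq1$.
The group has \emph{rapid decay} if there are $C,s\geq1$ such that, for $r\geq1$, convolution by any function $\beta$ supported in $B_X(r)$ has norm at most $Cr^s\|\beta\|_2$ on $\ell^2(G)$.

Cocycles are taken to be normalised.
The unitaries $u_g\delta_h=\sigma(g,h)\delta_{gh}$ on $\ell^2(G)$ span a $*$-algebra $\CC[G,\sigma]$ with closure $C^*_\red(G,\sigma)$.
They satisfy $u_e=1$ and $u_gu_h\in\TT u_{gh}$.
The vector state $\tau$ of $\delta_e$ is a faithful trace, and $\tau(u_g)=0$ for $g\neq e$.
For $b=\sum_g b_gu_g\in\CC[G,\sigma]$ and $\xi\in\ell^2(G)$, the function $|b\xi|$ is pointwise at most the ordinary convolution of $(|b_g|)_g$ with $|\xi|$.
So rapid decay gives
\begin{equation}
\label{eq:RD}
\|b\|\leq Cr^s\,\tau(b^*b)^{1/2}
\quad\text{if $b$ is supported in $B_X(r)$}.
\end{equation}

The reduced free product of two unital \ca{s} with faithful tracial states is the unique \ca{} with a faithful tracial state that is generated by unital, trace-preserving copies of the two factors which are \emph{free}: alternating products of trace-zero elements have trace zero \cite{VDN92}.
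A unital \ca{} $A\neq\CC$ with a faithful tracial state $\tau$ is \emph{selfless} \cite[Definition~2.1]{Rob25} if $(A,\tau)*(A,\tau)$ has a trace-preserving embedding into a norm ultrapower $A^\UU$ that is the diagonal embedding on the first factor.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $A=C^*_\red(G,\sigma)$.
Let $D$ be the reduced free product of $A$ and $C(\TT)$, the latter with Haar measure.
We write $\tau$ also for the trace of $D$, and $w\in D$ for the canonical unitary generator of $C(\TT)$.
Set $v_n=u_{\varphi_n(a)}\in A$ and $c_n=Cf(n)^s\geq1$, and choose a free ultrafilter $\UU$ on $\NN$ along which $c_n^{1/n}\to1$.

A \emph{polynomial} is an element $p$ of the unital algebraic free product of $\CC[G,\sigma]$ and $\CC[z,z^{-1}]$, where $z^*=z^{-1}$.
Substituting a unitary $v\in D$ for $z$ is a $*$-homomorphism $p\mapsto p(v)$.
We say that $p$ has \emph{degree at most $d$} if it is a linear combination of products of at most $d$ letters $z^{\pm1}$ and $u_x^{\pm1}$, with $x\in X$.
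Every polynomial has finite degree.

\smallskip
\emph{Traces.}
We claim that for $p$ of degree at most $n$,
\begin{equation}
\label{eq:trace}
p(v_n)\text{ is supported in }B_X(f(n)),
\quad\text{and}\quad
\tau(p(v_n))=\tau(p(w)).
\end{equation}
By linearity we may assume that $p$ is a product of at most $n$ letters.
Reading $u_x$ as $x$ and $z$ as $a$, this product spells an element $\gamma\in B_{X\cup\{a\}}(n)$, and $p(v_n)\in\TT u_{\varphi_n(\gamma)}$.
This proves the first assertion.
The steps that bring $\gamma$ into normal form in $G*\ZZ$ can be carried out on $p$, and they only produce a scalar factor.
If $\gamma=e$, then $p$ is a scalar, and both traces equal this scalar.
If $\gamma\neq e$, then $p$ is a multiple of a nonempty alternating product of elements $u_g$ and $z^j$ with $g\neq e$ and $j\neq0$, so $\tau(p(w))=0$ by freeness.
In this case $\varphi_n(\gamma)\neq e$ by injectivity, so $\tau(p(v_n))=0$ as well.

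\smallskip
\emph{Norms.}
Let $p$ have degree at most $d\geq1$, and let $n\geq4d$.
Put $k=\lfloor n/4d\rfloor$ and $q=(p^*p)^k$.
Then $q=q^*$, and both $q$ and $q^2$ have degree at most $n$.
By the $C^*$-identity, \eqref{eq:RD} and \eqref{eq:trace},
\[
\|p(v_n)\|^{2k}
=\|q(v_n)\|
\leq c_n\,\tau\big(q(v_n)^2\big)^{1/2}
= c_n\,\tau\big(q(w)^2\big)^{1/2}
\leq c_n\|p(w)\|^{2k}.
\]
Since $2k\geq n/4d$, we obtain
\begin{equation}
\label{eq:norm}
\|p(v_n)\|\leq c_n^{4d/n}\,\|p(w)\|.
\end{equation}

\smallskip
\emph{The embedding.}
By \eqref{eq:norm}, we have $\lim_{n\to\UU}\|p(v_n)\|\leq\|p(w)\|$ for every $p$.
Hence $p(w)\mapsto[(p(v_n))_n]$ is well defined and extends to a $*$-homomorphism $D\to A^\UU$, which is the diagonal embedding on $A$.
It preserves the trace by \eqref{eq:trace}, and is therefore injective, as $\tau$ is faithful on $D$.
Finally, an alternating product of trace-zero elements of $A$ and $wAw^*$ is also an alternating product of trace-zero elements of $A$ and $C(\TT)$.
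So $A$ and $wAw^*$ are free and generate a copy of $(A,\tau)*(A,\tau)$ in $D$.
Restricting the embedding to this copy shows that $A$ is selfless.
\end{proof}

\begin{rmk}
The cochains that are obtained from cohomology in \cite{RTV25} play the role of the phases hidden in the relation $p(v_n)\in\TT u_{\varphi_n(\gamma)}$.
Substitution produces these phases automatically, already normalised so that $\CC[G,\sigma]$ is fixed pointwise.
\end{rmk}

The rest of the note concerns consequences of Theorem~\ref{thm:A}.

\begin{cor}
\label{cor:pure}
Under the hypotheses of Theorem~\ref{thm:A}, the algebra $C^*_\red(G,\sigma)$ is simple and pure, it has stable rank one, and $\tau$ is its only quasitracial state.
\end{cor}
\begin{proof}
By \cite[Theorem~3.1]{Rob25}, a selfless tracial \ca{} is simple and has stable rank one, strict comparison and a unique quasitracial state.
By \cite[Theorem~5.13]{APTV24}, a simple, unital, infinite-dimensional \ca{} with the last two properties is pure.
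\end{proof}

\begin{lma}
\label{lma:corner}
Let $K$ be a finite normal subgroup of a group $G$, let $\sigma\in Z^2(G,\TT)$, and put $A=C^*_\red(G,\sigma)$.
If $p$ is a minimal projection of the finite-dimensional algebra $\CC[K,\sigma]$, then $pAp\cong C^*_\red(H,\omega)$ for some finite-index subgroup $H\leq G/K$ and some $\omega\in Z^2(H,\TT)$.
\end{lma}
\begin{proof}
For a coset $h\in G/K$, let $E_h$ be the span of the elements $pu_gp$ with $g\in h$.
Then $E_hE_{h'}\subseteq E_{hh'}$ and $E_h^*=E_{h^{-1}}$, and $E_e=\CC p$ by minimality.
If $b\in E_h$ has norm one, it follows that $b^*b=bb^*=p$, and then $E_h=bb^*E_h=\CC b$.
Thus $H=\{h:E_h\neq0\}$ is a subgroup, and for $h\in H$ the space $E_h$ is spanned by a unitary $b_h$ of $pAp$.
Take $b_e=p$.
We have $b_hb_{h'}=\omega(h,h')b_{hh'}$ with $\omega(h,h')\in\TT$, and $\omega$ is a cocycle by associativity.
The $b_h$ span a dense subspace of $pAp$ and are orthonormal for the faithful state $\tau/\tau(p)$.
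The GNS representation of this state therefore identifies $pAp$ with $C^*_\red(H,\omega)$.

If $gK$ and $g'K$ lie in different left cosets of $H$, then $pu_g^*u_{g'}p=0$, so the projections $u_gpu_g^*$ and $u_{g'}pu_{g'}^*$ are orthogonal.
Hence $H$ has index at most $1/\tau(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We reduce to finitely generated groups as in \cite{RTV25}.
A non-elementary acylindrical action of $G$ on a hyperbolic space has two independent loxodromic elements, and every subgroup containing both is acylindrically hyperbolic \cite[Theorem~1.1]{Osi16}.
The finitely generated subgroups of this kind form a directed family with union $G$.
Rapid decay passes to subgroups \cite[Proposition~2.1.1]{Jol90}, and pureness passes to inductive limits \cite[Theorem~D]{PTV25}.
So we may assume that $G$ is finitely generated.

Let $K$ be the finite radical of $G$, that is, its largest finite normal subgroup \cite[Theorem~2.24]{DGO17}.
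The quotient $G/K$ has rapid decay \cite[Proposition~2.1.4]{Jol90} and is acylindrically hyperbolic \cite[Lemma~3.9 and its correction]{MO15}.
Its finite radical is trivial, so its nontrivial conjugacy classes are infinite \cite[Theorem~2.35]{DGO17}.
Rapid decay, acylindrical hyperbolicity, finite generation and the condition on conjugacy classes all pass to a subgroup $H\leq G/K$ of finite index.
In particular, $H$ has trivial finite radical.
By \cite[Theorem~3.3]{AGKP25}, a finitely generated, acylindrically hyperbolic group with trivial finite radical is selfless.
So Corollary~\ref{cor:pure} applies to every such $H$, with any cocycle.

Put $A=C^*_\red(G,\sigma)$, and write $1=p_1+\dots+p_m$ with minimal projections $p_i$ of $\CC[K,\sigma]$.
By Lemma~\ref{lma:corner}, each $p_iAp_i$ is simple and pure.
The closed ideal generated by $p_i$ is stably isomorphic to $p_iAp_i$, so it is simple and pure too.
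Any two of these ideals are equal or orthogonal, and their sum contains $1$.
Thus $A$ is a finite direct sum of pure \ca{s}, and is pure.
\end{proof}

We close with an example from \cite{RTV25}, which illustrates that the proof of Theorem~\ref{thm:A} is uniform in the cocycle.

\begin{exa}
The fundamental group $G$ of a closed orientable surface of genus at least two is torsion-free and non-elementary hyperbolic.
It is therefore selfless \cite[Theorem~3.3]{AGKP25} and has rapid decay \cite{Jol90}.
Since $H^2(G,\TT)\cong\TT$, its twisted group \ca{s} form a family indexed by the circle.
The same group elements $\varphi_n(a)$ and the same ultrafilter witness selflessness for the entire family, with the same constants in \eqref{eq:norm}.
\end{exa}

\end{document}
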